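\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\def\R{\mathbb R}
\def\E{\mathbf E}
\def\1{\mathbf 1}
\def\dif{\mathrm d}
\def\e{\mathrm e}
\def\p{\partial}
\def\eps{\varepsilon}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\sS{\mathscr S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{Well-posedness of distribution dependent SDEs with critical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution dependent SDE
$$
\dif X_t=\Big(\int_{\R^d}K_t(X_t,y)\mu_{X_t}(\dif y)\Big)\dif t+\sqrt2\,\dif W_t,\qquad |K_t(x,y)|\le h_t(x-y),
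$$
with $h$ in a localized $L^q(L^p)$-space. R\"ockner and Zhang proved strong well-posedness when $\frac dp+\frac2q<1$. We prove it for every initial law when $p>d$ and $\frac dp+\frac2q\le1$, and show that it fails for all other exponents. This follows from a theorem on drifts that are $\kappa$-Lipschitz in the $\dot W^{1,1}$-norm of the density, a class containing kernels of size $|x-y|^{-1}$ and $W^{-1,\infty}$-kernels with no condition on the divergence. Global strong well-posedness holds for $\kappa<1$ when the initial law has finite entropy and variance, and for $\kappa\le1/(20\sqrt d)$ when it is arbitrary. The first threshold is sharp, and the second is sharp up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $W$ be a standard Brownian motion in $\R^d$. The subject of this paper is the distribution dependent SDE (DDSDE)
\begin{equation}\label{SDE}
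\dif X_t=b_t(X_t,\mu_t)\dif t+\sqrt2\,\dif W_t,
\end{equation}
where $\mu_t$ is the law of $X_t$, together with the nonlinear Fokker--Planck equation (FPE) for its marginals,
\begin{equation}\label{FPE}
\p_t\mu_t=\Delta\mu_t-\dv\big(b_t(\cdot,\mu_t)\mu_t\big).
\end{equation}
The main example is the McKean--Vlasov drift
\begin{equation}\label{Ker}
b_t(x,\mu)=\int_{\R^d}K_t(x,y)\mu(\dif y)
\end{equation}
with a Borel kernel $K:\R_+\times\R^d\times\R^d\to\R^d$.

\medskip

When the drift does not depend on the law, Krylov and R\"ockner \cite{KR} proved strong well-posedness in $L^q(L^p)$ for $\frac dp+\frac2q<1$. Critical drifts were later treated in \cite{BFGM,RZh,Kr,LZ}. R\"ockner and Zhang \cite[Theorem 1.1]{RZ} carried the subcritical result over to \eqref{Ker}, for $d\ge2$ and initial laws with a finite moment of order greater than two. They also obtained uniqueness for \eqref{FPE} and Gaussian estimates for the density; see \cite{Zh} for extensions. Distributional kernels were studied in \cite{CJM1,CJM2,HRZ,HRW2}, and Riesz-type kernels in \cite{HRW1}. For arbitrary initial laws these works require strict subcriticality. More singular kernels are admitted there for more regular initial laws, and then in general for short times, for small data, or under a condition on the divergence.

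At the critical level, the closest result we know is due to R\"ockner, D.~Zhang and Zhao \cite{RZZ}. For divergence-free convolution kernels in $L^\infty(L^{d,\infty})$ they prove weak existence, and weak uniqueness in a Krylov class if the total atomic mass of the initial law is small. Kinzebulatov \cite{Ki} and Kinzebulatov and Yue \cite{KY} obtain a priori estimates for \eqref{FPE} with form-bounded and Morrey kernels. Ye \cite{Ye} proves weak well-posedness on the critical line in the smaller Lorentz space $L^{q,1}(L^p)$, for drifts that are Lipschitz in the Wasserstein distance. For the planar Biot--Savart kernel, \eqref{FPE} is well-posed for measure data \cite{GMO,GG}, while pathwise uniqueness for \eqref{SDE} was obtained in \cite{BRZ,HRW1} for initial densities with additional integrability.

\medskip

Our aim is strong well-posedness at the critical level, without structural assumptions on the kernel and without assumptions on the initial law. Write $\nor\phi\nor_p:=\sup_z\|\phi\1_{\{|\cdot-z|\le1\}}\|_p$ and assume:

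\smallskip
\noindent{\bf (H$^K$)} $|K_t(x,y)|\le h_t(x-y)$, where $k_t:=\nor h_t\nor_p$ belongs to $L^q_{loc}(\R_+)$ for some $p,q\in[1,\infty]$ with
\begin{equation}\label{pq}
p>d,\qquad \tfrac dp+\tfrac2q\le1 .
\end{equation}

\noindent
For a weak solution we require only that \eqref{Ker} converges absolutely at $(X_t,\mu_t)$ for almost all $(t,\omega)$, and that the drift is almost surely locally integrable in time. We call $b$ divergence free if $\dv b_t(\cdot,\rho)=0$ in the sense of distributions for every $t$ and every probability density $\rho\in W^{1,1}$. Let $P_t=\e^{t\Delta}$.

\begin{theorem}\label{T1}
Let $b$ be given by \eqref{Ker} and assume {\bf (H$^K$)}. For every initial random variable $X_0$, DDSDE \eqref{SDE} has a strong solution on $\R_+$. Pathwise uniqueness and uniqueness in law hold among all weak solutions. Moreover:
\begin{enumerate}[{\rm (i)}]
\item The marginals $\mu_t$ form the only weakly continuous curve of probability measures that starts from $\mu_0$, solves \eqref{FPE} in the sense of distributions and satisfies
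\begin{equation}\label{Int}
\int_0^T\!\!\iint|K_t(x,y)|\mu_t(\dif y)\mu_t(\dif x)\dif t<\infty,\qquad T>0.
\end{equation}
\item If $q>2$, then $\mu_t$ has a density $\rho_t(y)$ that is continuous on $(0,\infty)\times\R^d$. For each $T>0$ there is $c\ge1$ such that
$$
c^{-1}P_{t/c}\mu_0\le\rho_t\le cP_{ct}\mu_0,\qquad 0<t\le T.
$$
\item If $q>2$ and $b$ is divergence free, then also $\rho_t\in C^1$ and $|\nabla\rho_t|\le ct^{-1/2}P_{ct}\mu_0$ for $0<t\le T$.
\end{enumerate}
Conversely, if $p,q\in[1,\infty]$ violate \eqref{pq}, then uniqueness in law and uniqueness in {\rm (i)} fail for some kernel with $|K_t(x,y)|\le h_t(x-y)$ and $\nor h_\cdot\nor_p\in L^q_{loc}(\R_+)$.
\end{theorem}

Theorem \ref{T1} contains \cite[Theorem 1.1]{RZ}. We derive it from a result for a much larger scale-invariant class of drifts. Let $\cD$ be the set of probability densities in $W^{1,1}(\R^d)$, and let $b:\R_+\times\R^d\times\cD\to\R^d$ be Borel. For $\kappa\ge0$ consider:

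\smallskip
\noindent{\bf (H$_\kappa$)} There is $\ell\in L^2_{loc}(\R_+)$ such that for all $t,x$ and $\rho,\rho'\in\cD$,
\begin{align*}
|b_t(x,\rho)|&\le\kappa\|\nabla\rho\|_1+\ell_t,\\
|b_t(x,\rho)-b_t(x,\rho')|&\le\kappa\|\nabla(\rho-\rho')\|_1+\ell_t\|\rho-\rho'\|_1.
\end{align*}

\noindent
We call a weak solution on $[0,T^*)$ \emph{regular} if its marginals have densities with $\rho\in L^2([s,T];W^{1,1})$ whenever $0<s<T<T^*$. No bound is imposed as $s\downarrow0$. With $I(\rho):=\int|\nabla\rho|^2/\rho$ the Fisher information, put
$$
\cI_T(\nu):=\Big(\int_0^TI(P_t\nu)\dif t\Big)^{1/2}.
$$
By de Bruijn's identity this is finite if $\nu$ has finite entropy and finite variance.

\begin{theorem}\label{T2}
Assume {\bf (H$_\kappa$)} and one of the following conditions:
\begin{enumerate}[{\rm (a)}]
\item $\kappa\le1/(20\sqrt d)$, and $\mu_0$ is arbitrary;
\item $\kappa<1$ and $\cI_1(\mu_0)<\infty$;
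\item $d\ge2$, $b$ is divergence free and of the form \eqref{Ker} with $\|K_t(x,\cdot)\|_{L^{d,\infty}}\le M$ for all $t,x$, and each atom of $\mu_0$ has mass at most $\eps_0$, where $\eps_0>0$ depends only on $d$ and $M$.
\end{enumerate}
Then \eqref{SDE} has a regular strong solution on $\R_+$ for every $X_0$ with law $\mu_0$. Pathwise uniqueness and uniqueness in law hold among regular solutions, on every time interval. If $d\ge2$ and $b$ has the form \eqref{Ker} with $\sup_{t,x}\|K_t(x,\cdot)\|_{L^{d,\infty}}<\infty$, then the conclusions of Theorem \ref{T1}(ii) hold, and so do those of (iii) when $b$ is divergence free.
\end{theorem}

\begin{example}
Condition {\bf (H$_\kappa$)} holds in the following cases.
\begin{enumerate}[(1)]
\item $d\ge2$ and $|K_t(x,y)|\le c/|x-y|$. Then $\kappa=c/(d-1)$, by Hardy's inequality
\begin{equation}\label{Hardy}
(d-1)\int|y|^{-1}|w(y)|\dif y\le\|\nabla w\|_1 .
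\end{equation}
\item $K_t(x,y)=\dv_yV_t(x,y)$ in the sense of distributions, where the matrix $V$ has operator norm at most $\kappa$. This is the $W^{-1,\infty}$ class of \cite{JW}, but we assume neither convolution form nor any bound on $\dv_xK$.
\item $\int_{|y-z|\le r}|K_t(x,y)|\dif y\le Mr^{d-1}$ for all $t,x,z,r$. Then $\kappa=C_dM$ by the Meyers--Ziemer inequality \cite{MZ}. This covers $L^{d,\infty}$ for $d\ge2$, so {\bf (H$_\kappa$)} is automatic in case (c).
\end{enumerate}
For the planar vortex equation with any viscosity, (c) gives pathwise uniqueness for every non-atomic initial law. For large viscosity, (a) gives it for every initial law, including a point vortex.
\end{example}

\begin{remark}
Section 6 shows that (b) fails for every $\kappa>1$ when $d\ge2$, and that (a) fails for $\kappa\ge4/\sqrt d$ when $d\ge3$. Compared with \cite{RZZ}, case (c) gives strong solutions, allows non-convolution kernels, and restricts only the largest atom; the uniqueness class is different. We do not settle the case $\kappa=1$, and we prove uniqueness among \emph{all} weak solutions only under {\bf (H$^K$)}.
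\end{remark}

At the critical level the frozen drift $b_t(\cdot,\mu_t)$ may be as large as $t^{-1/2}$ near $t=0$. Girsanov's transform, on which the uniqueness proof in \cite{RZ} rests, is then unavailable from time zero. We work instead with the ratio between the transition density and the heat kernel. The Gaussian Poincar\'e and logarithmic Sobolev inequalities give this ratio a damping of order $1/t$, which absorbs the drift. A similar energy estimate for the derivative of the flow gives strong solutions without Zvonkin's transform.

Several ingredients are borrowed. Gaussian weights and entropy in self-similar variables are used in \cite{GW}, and entropy dissipation controls singular interactions in \cite{FHM,JW}. The smallness of atoms goes back to \cite{GMO}. Energy estimates at critical scaling appear in \cite{BFGM}. As in \cite{RZh}, we construct a strong solution directly and then use Cherny's argument \cite{Ch}. The proof that every weak solution is regular uses Hedberg's maximal function device \cite{He}.

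\medskip

Section 2 collects estimates for equations with a given drift, and Section 3 solves such equations in the strong sense. Section 4 treats existence and uniqueness for the DDSDE. In Section 5 we turn to the FPE and the density, and prove Theorem \ref{T1}. Section 6 contains the counterexamples.

\medskip

We use the following notation.
\begin{itemize}
\item $\Gamma_t(y):=(4\pi t)^{-d/2}\e^{-|y|^2/(4t)}$, so that $P_t\nu=\Gamma_t*\nu$. Recall that $I$ is convex and weakly lower semicontinuous, that $\|\nabla\rho\|_1^2\le I(\rho)$, and that $I(P_t\nu)\le d/(2t)$.
\item Given $\pi_t=P_t\nu$, we write $\|\cdot\|_\pi$ for the norm of $L^2(\pi_t(y)\dif y)$ at the current time $t$. Tensors carry the Hilbert--Schmidt norm, and repeated indices are summed.
\item $\sS$ is the set of Borel functions with compact support in $(0,\infty)\times\R^d$ whose spatial derivatives of every order $j\ge0$ are bounded.
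\end{itemize}

\section{Preliminaries}

For measurable $\beta:(0,T)\to[0,\infty]$ and $a\in(0,\frac12]$ define the scale-invariant norms
$$
[\beta]_{a,T}:=\sup_{0<t<T}\Big(t^{-a}\int_0^ts^a\beta_s^2\dif s\Big)^{1/2},\qquad[\beta]_T:=[\beta]_{1/2,T}.
$$
Clearly $[\beta]_T\le[\beta]_{a,T}\le\|\beta\|_{L^2(0,T)}$ and $[t^{-1/2}]_{a,T}=a^{-1/2}$. The Cauchy--Schwarz inequality and integration by parts give, for $0<s<t\le T$,
\begin{equation}\label{beta}
\int_0^t\beta_r\dif r\le\sqrt{2t}\,[\beta]_T,\qquad\int_s^t\beta_r^2\dif r\le[\beta]_T^2\Big(1+\frac12\log\frac ts\Big).
\end{equation}

In this section and the next we consider the SDE
\begin{equation}\label{Lin}
\dif X_t=B_t(X_t)\dif t+\sqrt2\,\dif W_t
\end{equation}
with a Borel drift $B$. We call $\beta$ a \emph{majorant} of $B$ if $\sup_x|B_t(x)|\le\beta_t$ for almost all $t$. We approximate $B$ by
$$
B^n_t:=\1_{\{1/n\le t\le n,\ \beta_t\le n\}}\,\chi_n\,(B_t*\varrho_n)\in\sS,
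$$
where $\varrho_n$ are mollifiers and $0\le\chi_n\uparrow1$ are smooth cut-off functions. Then $\beta$ is a majorant of $B^n$, and $B^n\to B$ almost everywhere. When two drifts are compared we use the same cut-offs for both, so that $|B_t^n-\bar B_t^n|\le\|B_t-\bar B_t\|_\infty$.

Suppose $\beta\in L^2(s,T)$. By Girsanov's theorem, \eqref{Lin} is weakly well-posed on $[s,T]$ and its transition kernels $Q_{s,t}$ are absolutely continuous. The kernels for $B^n$ converge to $Q_{s,t}$ in total variation at each starting point. Indeed, the relative entropy of the path laws is $\frac14\E\int_s^T|B_r-B_r^n|^2(X_r)\dif r\to0$.

\begin{lemma}\label{Ldom}
Let $X$ be a weak solution of \eqref{Lin} with $[\beta]_T\le\Lambda$. For each $m>1$ there is $C=C(m,\Lambda)$ such that, for all Borel $\phi\ge0$ and $0<t\le T$,
$$
\E\phi(X_t)\le C\|\phi\|_{L^m(P_t\mu_0)}.
$$
Consequently $\mu_t=f_tP_t\mu_0$, and for each $r<\infty$ the norm $\|f_t\|_{L^r(P_t\mu_0)}$ is bounded by a constant depending only on $r$ and $\Lambda$.
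\end{lemma}

\begin{proof}
Put $r=\sqrt m$. By \eqref{beta}, $\int_{t/2}^t\beta^2\le2\Lambda^2$. Girsanov's theorem on $[t/2,t]$ and H\"older's inequality give
$$
\E\phi(X_t)\le C\big(\E P_{t/2}(\phi^r)(X_{t/2})\big)^{1/r}.
$$
Again by \eqref{beta},
\begin{equation}\label{shift}
X_{t/2}=X_0+\sqrt2\,W_{t/2}+A,\qquad|A|\le\Lambda\sqrt t.
\end{equation}
H\"older's inequality for the ratio of two Gaussian densities gives, for $\psi\ge0$, the elementary case of the Harnack inequality of \cite{Wa}:
$$
P_{t/2}\psi(z+A)\le\e^{|A|^2/(2(r-1)t)}\big(P_{t/2}(\psi^r)(z)\big)^{1/r}.
$$
Take $\psi=\phi^r$ and $z=X_0+\sqrt2W_{t/2}$, and apply Jensen's inequality. The last assertion follows by duality.
\end{proof}

The next lemma justifies all our energy computations.

\begin{lemma}\label{Lid}
Let $\pi_t=P_t\nu$ for a probability measure $\nu$, and let $0<s<T$. Let $w$ be the bounded solution of $\p_tw=\Delta w+S$ on $[s,T]$, where $w_s\in C_c^\infty$ and $S\in\sS$. Then $g=w/\pi$ and its spatial derivatives have Gaussian decay, uniformly on $[s,T]$. If $\Phi$ is smooth near the closure of the range of $g$, then
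\begin{equation}\label{id}
\frac{\dif}{\dif t}\int\Phi(g)\pi=-\int\Phi''(g)|\nabla g|^2\pi+\int\Phi'(g)S.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ and $j\ge0$. For large $|y|$, Duhamel's formula gives
$$
|\nabla^jw_t(y)|\le C\e^{-(1-\theta)|y|^2/(4(t-s))}.
$$
Also $\pi_t(y)\ge C^{-1}\e^{-(1+\theta)|y|^2/(4t)}$ and, by H\"older's inequality, $|\nabla^j\pi_t|\le C\pi_t^{1-\theta}$. Since $t/(t-s)\ge T/(T-s)>1$, a small $\theta$ gives the decay. Now integrate the identity
$$
(\p_t-\Delta)(\Phi(g)\pi)=-\Phi''(g)|\nabla g|^2\pi+\Phi'(g)S.\qedhere
$$
\end{proof}

Let $B,\bar B\in\sS$, let $\beta$ be a majorant of $B$, and let $|B_t-\bar B_t|\le\delta_t$. Let $\rho=f\pi$ and $\bar\rho=\bar f\pi$ solve the corresponding linear FPEs on $[s,T]$, with $f_s-1,\bar f_s-1\in C_c^\infty$. This includes the solutions that start from $\nu$ at time zero, since for them $f_s=\bar f_s=1$ when $s$ is small. Put
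$$
g=f-\bar f,\qquad G=\|g\|_\pi^2,\qquad D=\|\nabla g\|_\pi^2.
$$
The function $w=\rho-\bar\rho$ has source $S=-\dv\big((Bg+(B-\bar B)\bar f)\pi\big)$. Hence \eqref{id} gives
\begin{equation}\label{G}
G'\le-2D+2\sqrt D\,\big(\beta\sqrt G+\delta\|\bar f\|_\pi\big).
\end{equation}
If $\rho$ is a positive probability density, put $H=\int f\log f\,\pi$ and $R=\int|\nabla f|^2f^{-1}\pi$. Applying \eqref{id} to $w=\rho-\pi$ gives
\begin{equation}\label{H}
H'=-R+\int B\cdot\nabla f\,\pi\le-R+\beta\sqrt R.
\end{equation}
When $\nu=\delta_x$, the weight $\pi_t$ is Gaussian with covariance $2t\,\mathrm{Id}$, and
\begin{equation}\label{Gauss}
G\le2tD\ \text{ if }\int g\pi=0,\qquad H\le tR,\qquad\|\pi^{-1}\dv(u\pi)\|_\pi^2\le\|\nabla u\|_\pi^2+\frac{\|u\|_\pi^2}{2t}.
\end{equation}
The first two bounds are the Poincar\'e and logarithmic Sobolev inequalities. The third holds for vector fields $u$, because two integrations by parts show that its left side equals $\int\p_iu^k\p_ku^i\,\pi+\|u\|_\pi^2/(2t)$.

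\begin{lemma}\label{Lent}
Let $X$ be a weak solution of \eqref{Lin} with marginal densities $\rho_t$.
\begin{enumerate}[{\rm (i)}]
\item If $\beta\in L^2(0,T)$, then for $a\in(0,\frac12]$,
$$
\big[\sqrt{I(\rho)}\,\big]_{a,T}\le\frac{[\beta]_{a,T}}{1-a}+\sqrt{\frac da}.
$$
\item Let $0<s<T$, $\beta\in L^2(s,T)$ and $\pi_t=P_t\nu$. If $\rho_t=f_t\pi_t$ with $\|f_t\|_\pi\le C_0$ on $[s,T]$, then
$$
\|\nabla\rho\|_{L^2(s,T;L^1)}\le\|\beta\|_{L^2(s,T)}+C_0(1+\cI_T(\nu)).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $B\in\sS$ and $X_0=x$, and take $\nu=\delta_x$. By \eqref{H} and \eqref{Gauss},
$$
(t^aH)'\le t^a\big(-(1-a)R+\beta\sqrt R\big).
$$
Integrating and using the Cauchy--Schwarz inequality, we get $\int_0^tr^aR\,\dif r\le(1-a)^{-2}\int_0^tr^a\beta^2\dif r$. Expanding the square in $R$ gives
$$
R=I(\rho_t)-\frac dt+\frac{\E|X_t-x|^2}{4t^2}\ge I(\rho_t)-\frac dt.
$$
Therefore
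$$
t^{-a}\int_0^tr^aI(\rho_r)\dif r\le(1-a)^{-2}[\beta]^2_{a,T}+d/a.
$$
This bound extends to any initial law by convexity of $I$. It extends to general $B$ by lower semicontinuity and Fatou's lemma.

(ii) Approximate $B$ by $B^n$, and approximate $f_s$ in $L^2(\pi_s)$ by positive functions in $1+C_c^\infty$ of mean one. For the approximations, \eqref{H} gives
$$
\|\sqrt R\|_{L^2(s,T)}\le\|\beta\|_{L^2(s,T)}+\sqrt{H(s)},\qquad H(s)\le\|f_s\|_\pi^2.
$$
The marginals converge in total variation and $R$ is lower semicontinuous. So the solution itself satisfies $\|\sqrt R\|_{L^2(s,T)}\le\|\beta\|_{L^2(s,T)}+C_0$. Finally,
$$
\|\nabla\rho_t\|_1\le\int|\nabla f|\pi+\int f|\nabla\pi|\le\sqrt R+C_0\sqrt{I(\pi_t)}.\qedhere
$$
\end{proof}

\begin{remark}\label{Rrestart}
Suppose $\beta\in L^2(s,t)$. Apply Lemma \ref{Lent}(i) on $[s,t+1]$, with time origin $s$, to the drift $B\1_{[s,t]}$. This shows that $\rho\in L^2([s',t];W^{1,1})$ for $s<s'<t$, and that $\cI_1(\mu_t)<\infty$.
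\end{remark}

\section{Strong solutions for frozen drifts}

We call $B$ \emph{admissible} if it has a majorant with $[\beta]_T<\infty$ for all $T$ and $[\beta]_\tau\le\frac13$ for some $\tau>0$. The case $\beta\in L^2(0,T)$ of the next theorem is close to results in \cite{BFGM,Kr}, and time-weighted critical drifts were studied in \cite{WLW}. We give a complete proof because we need to allow majorants of size $t^{-1/2}$.

\begin{theorem}\label{Tlin}
If $B$ is admissible, then \eqref{Lin} has a strong solution for every $X_0$, and pathwise uniqueness and uniqueness in law hold. The solutions $X^n$ with drifts $B^n$ converge to it in probability, locally uniformly in time.
\end{theorem}

\begin{proof}
(i) \emph{The derivative of the flow.} In this step let $B\in\sS$ be any drift with majorant $\beta$, let $X_0=x$, and let $\pi_t=\Gamma_t(\cdot-x)$. Define $J_{s,t}$ by $\p_tJ_{s,t}=\nabla B_t(X_t)J_{s,t}$ and $J_{s,s}=\mathrm{Id}$. We claim that for $v\in C_c^\infty(\R^d;\R^d)$ and $0<s<t\le T$,
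\begin{equation}\label{Jac}
\|J_{s,t}v(X_s)\|_{L^2(\Omega)}\le Cs^{-3/8}\|v\|_{L^8(\pi_s)},
\end{equation}
where $C$ depends only on $d,T$ and $\beta$.

Put $\xi_t=J_{s,t}v(X_s)$. By It\^o's formula, the symmetric matrix-valued measure $U_t(\dif y)=\E[\xi_t\otimes\xi_t;X_t\in\dif y]$ solves
$$
\p_tU^{ij}=\Delta U^{ij}-\dv(BU^{ij})+\p_kB^i\,U^{kj}+\p_kB^j\,U^{ik},\qquad U_s=(v\otimes v)\rho_s\in C_c^\infty.
$$
The coefficients belong to $\sS$, so $U$ is smooth in space and Lemma \ref{Lid} applies to each entry. Write $U=F\pi$, $G=\|F\|_\pi^2$ and $D=\|\nabla F\|_\pi^2$. Moving the derivative off $B$, we obtain
\begin{align*}
G'={}&-2D+2\int F^{ij}B\cdot\nabla F^{ij}\,\pi-4\int B^iF^{kj}\p_kF^{ij}\,\pi-4\int B^iF^{ij}\p_k(F^{kj}\pi).
\end{align*}
Apply the third inequality in \eqref{Gauss} to the columns of $F$. This yields
\begin{align*}
G'&\le-2D+6\beta\sqrt{GD}+4\beta\sqrt G\Big(\sqrt D+\sqrt{G/(2t)}\Big)\\
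&\le\Big(\frac{25}2\beta^2+4\beta^2+\frac1{2t}\Big)G\le\Big(18\beta^2+\frac1{2t}\Big)G.
\end{align*}
By \eqref{beta} and admissibility, $18\int_s^t\beta^2\le C+\log(t/s)$. Hence $G(t)\le C(t/s)^{3/2}G(s)$. Moreover,
$$
\E|\xi_t|^2=\int\mathrm{tr}F\,\pi\le\sqrt{d\,G(t)},\qquad G(s)\le\|v\|_{L^8(\pi_s)}^4\|\rho_s/\pi_s\|_{L^4(\pi_s)}^2.
$$
Lemma \ref{Ldom} bounds the last factor, and \eqref{Jac} follows.

(ii) \emph{Existence.} Let $X_0=x$. For $\lambda\in[0,1]$ let $Y^\lambda$ solve \eqref{Lin} with drift $\lambda B^n+(1-\lambda)B^m$, which has majorant $\beta$. Then
$$
\p_\lambda Y_t^\lambda=\int_0^tJ^\lambda_{s,t}(B_s^n-B_s^m)(Y^\lambda_s)\dif s,
$$
and \eqref{Jac} gives
$$
\|X^n_t-X^m_t\|_{L^2(\Omega)}\le C\int_0^ts^{-3/8}\|B_s^n-B_s^m\|_{L^8(\Gamma_s(\cdot-x))}\dif s.
$$
The first bound in \eqref{beta} implies $\int_0^ts^{-3/8}\beta_s\dif s<\infty$. So the right side tends to zero as $n,m\to\infty$, by dominated convergence.

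Since $|X_t^n-X_t^m|\le2\int_0^t\beta$, we may integrate over $x$, and the convergence holds for any $X_0$. The paths $X^n-X_0-\sqrt2W$ have a common deterministic modulus of continuity. Hence $X^n$ converges locally uniformly in probability to a process $X$, which is a non-anticipating measurable function $\Psi(X_0,W)$.

Lemma \ref{Ldom} with $m=2$ holds uniformly for the $X^n$, and therefore also for $X$. With $\pi_t=P_t\mu_0$ we get, for each $j$,
$$
\E|B_t^n(X_t^n)-B_t(X_t)|\le C\|B^n_t-B^j_t\|_\pi+\E|B^j_t(X^n_t)-B_t^j(X_t)|+C\|B_t^j-B_t\|_\pi.
$$
Let $n\to\infty$ and then $j\to\infty$. The left side tends to zero for almost all $t$ and is bounded by $2\beta_t$. Thus $X$ solves \eqref{Lin}.

(iii) \emph{Uniqueness.} After conditioning on $X_0$, it is enough to consider two weak solutions starting from a point $x$, with marginals $\mu_t$ and $\bar\mu_t$. Let $\pi_t=\Gamma_t(\cdot-x)$ and $0<s<t\le\tau$. For a drift in $\sS$ with majorant $\beta$ and $g_s\in C_c^\infty$ with $\int g_s\pi_s=0$, \eqref{G} and \eqref{Gauss} give
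$$
G'\le-D+\beta^2G\le\Big(\beta^2-\frac1{2t}\Big)G.
$$
Since $[\beta]_\tau\le\frac13$, \eqref{beta} implies
$$
\|(g_s\pi_s)Q_{s,t}\|_{TV}\le\sqrt{G(t)}\le2(s/t)^{2/9}\|g_s\|_{L^2(\pi_s)}.
$$
By approximation, the inequality between the two outer terms holds for the drift $B$ and every $g_s\in L^2(\pi_s)$ of mean zero. Take $g_s\pi_s=\mu_s-\bar\mu_s$. By Lemma \ref{Ldom}, $\|g_s\|_{L^2(\pi_s)}$ is bounded in $s$. Letting $s\downarrow0$ gives $\mu_t=\bar\mu_t$ for $t\le\tau$. Girsanov's theorem now identifies the path laws on $[s,\infty)$ for each $s>0$, and hence on $\R_+$.

Finally, \eqref{Lin} expresses $W$ as a function of $X$. So the joint law of $(X,W)$ is unique, and every weak solution satisfies $X=\Psi(X_0,W)$ almost surely.
\end{proof}

Since the marginals are absolutely continuous, admissible drifts that agree almost everywhere have the same solution. We next compare different drifts. Given $\pi_t=P_t\nu$, put $N_t(w):=(\int|\nabla w|^2/\pi_t)^{1/2}$. Then
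\begin{equation}\label{N}
\|\nabla w\|_1\le N_t(w),\qquad\|\nabla w\|_2\le\|\pi_t\|_\infty^{1/2}N_t(w),\qquad[N(\pi)]_\tau\le\sqrt d.
\end{equation}

\begin{lemma}\label{Lstab}
Let $B,\bar B$ be admissible drifts with majorants $\beta,\bar\beta$. Let $\rho,\bar\rho$ be the marginal densities of the solutions with initial law $\nu$. Put $w=\rho-\bar\rho$ and $\delta_t=\|B_t-\bar B_t\|_\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $[\beta]_\tau,[\bar\beta]_\tau\le\frac13$, then
$$
\sup_{0<t\le\tau}\|w_t\|_1\le4[\delta]_\tau,\qquad[N(w)]_\tau\le7\sqrt d\,[\delta]_\tau.
$$
\item If $\|\beta\|_{L^2(0,\tau)},\|\bar\beta\|_{L^2(0,\tau)}\le\eta<1$, then with $c_\eta=(1-\eta)^{-2}$,
$$
\sup_{0<t\le\tau}\|w_t\|_1\le c_\eta\|\delta\|_{L^2(0,\tau)},\qquad\|\nabla w\|_{L^2(0,\tau;L^1)}\le c_\eta(1+\cI_\tau(\nu))\|\delta\|_{L^2(0,\tau)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{Tlin}, Remark \ref{Rrestart} and lower semicontinuity, we may assume that $B,\bar B\in\sS$. We use the notation of \eqref{G}. Put $G_*=\sup_{t\le\tau}G$ and $F_*=\sup_{t\le\tau}\|\bar f\|_\pi$, both of which are finite.

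(i) First let $\nu=\delta_x$. By \eqref{G}, \eqref{Gauss} and Young's inequality,
$$
(\sqrt t\,G)'\le\sqrt t\,(D+G')\le\sqrt t\,\big(-\tfrac12D+4\beta^2G_*+4\delta^2F_*^2\big).
$$
Integrate and divide by $\sqrt t$. Since $4[\beta]_\tau^2\le\frac12$, we find
$$
G_*\le8F_*^2[\delta]_\tau^2,\qquad[\sqrt D]_\tau^2\le16F_*^2[\delta]_\tau^2.
$$
For the pair of drifts $(\bar B,0)$, the first bound reads $\|\bar f\|_\pi^2-1\le\frac89$. Hence $F_*^2\le2$, and so $G_*\le16[\delta]_\tau^2$ and $[\sqrt D]^2_\tau\le32[\delta]^2_\tau$.

Now $\|w_t\|_1\le\sqrt G$. Applying \eqref{Gauss} to $u=ge_i$ for $i=1,\dots,d$ gives $N_t(w)^2\le d\,(D+G/(2t))$. Thus $[N(w)]_\tau^2\le48d[\delta]_\tau^2$.

For general $\nu$, write $w=\int w^x\nu(\dif x)$, where $w^x$ corresponds to the initial point $x$. The Cauchy--Schwarz inequality gives
$$
\frac{|\nabla w_t|^2}{\pi_t}\le\int\frac{|\nabla w_t^x|^2}{\Gamma_t(\cdot-x)}\,\nu(\dif x),
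$$
so both bounds are preserved.

(ii) Here we use $\pi_t=P_t\nu$ directly. Let $Y=\eta\sqrt{G_*}+F_*\|\delta\|_{L^2(0,\tau)}$. By \eqref{G},
$$
G(t)+2\int_0^tD\le2Y\Big(\int_0^tD\Big)^{1/2}.
$$
Therefore $\int_0^\tau D\le Y^2$ and $G_*\le Y^2$, which gives $Y\le(1-\eta)^{-1}F_*\|\delta\|_{L^2(0,\tau)}$. For the pair $(\bar B,0)$ this yields $\|\bar f-1\|_\pi\le\eta/(1-\eta)$, so $F_*\le(1-\eta)^{-1}$. It remains to note that $\|w_t\|_1\le\sqrt G$ and $\|\nabla w_t\|_1\le\sqrt D+\sqrt{G\,I(\pi_t)}$.
\end{proof}

\section{Existence and uniqueness for the DDSDE}

In this section we assume the hypotheses of Theorem \ref{T2} and put $\pi_t=P_t\mu_0$. For case (c) we need three elementary facts. Let $d\ge2$, $\phi\ge0$ and $\|\phi\|_{L^{d,\infty}}\le M$. Then, for every probability density $\rho$ and $1\le m<d$,
\begin{equation}\label{Lor}
\|\phi\|_{L^m(\rho)}\le CM\|\rho\|_\infty^{1/d},\qquad\int\phi|w|\le CM\|w\|_1^{\frac d{d+2}}\|\nabla w\|_2^{\frac2{d+2}}.
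\end{equation}
Both bounds follow by splitting $\phi$ at a level $\lambda$ and optimizing in $\lambda$. For the second, with $m=d-\frac12$ and $m'=m/(m-1)$, this gives the bound $CM\|w\|_1^{1-m/d}\|w\|_{m'}^{m/d}$, and one then applies the Gagliardo--Nirenberg inequality.

The third fact is that in case (c),
\begin{equation}\label{atom}
\|\pi_t\|_\infty\le\eps_0t^{-d/2}\quad\text{for all small }t.
\end{equation}
Indeed, $(4\pi t)^{d/2}\pi_t(y)\le\mu_0(|\cdot-y|\le r)+\e^{-r^2/(4t)}$. As $r\downarrow0$, the supremum over $y$ of the first term decreases to the mass of the largest atom.

\begin{lemma}\label{Lapr}
Let $X$ be a regular solution on $[0,T)$ with $T<\infty$. Then $B_t=b_t(\cdot,\rho_t)$ has a majorant with $[\beta]_T<\infty$. In cases {\rm (a)} and {\rm (c)} we have $[\beta]_\tau\le\frac13$ for small $\tau$, and in case {\rm (b)} we have $\beta\in L^2(0,T)$. In cases {\rm (a)} and {\rm (b)} one can take $\beta_t=\kappa\|\nabla\rho_t\|_1+\ell_t$.
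\end{lemma}

\begin{proof}
Let $\beta_t=\kappa\|\nabla\rho_t\|_1+\ell_t$. By regularity, $\beta\in L^2(s,\tau)$ for $0<s<\tau<T$.

Suppose $\kappa<1$, and choose $a\in(0,\frac12]$ with $a<1-\kappa$. Lemma \ref{Lent}(i), with time origin $s$, gives
$$
[\beta_{s+\cdot}]_{a,\tau-s}\le\kappa\Big(\frac{[\beta_{s+\cdot}]_{a,\tau-s}}{1-a}+\sqrt{\frac da}\Big)+\|\ell\|_{L^2(0,\tau)}.
$$
The left side is finite, so the first term on the right can be absorbed. Letting $s\downarrow0$, we obtain
\begin{equation}\label{apr}
[\beta]_\tau\le[\beta]_{a,\tau}\le\frac{\kappa\sqrt{d/a}+\|\ell\|_{L^2(0,\tau)}}{1-\kappa/(1-a)},\qquad\tau\le T.
\end{equation}
In case (a), take $a=\frac12$ and choose $\tau$ with $\|\ell\|_{L^2(0,\tau)}\le\frac1{10}$. The right side is then less than $\frac13$.

In case (b), \eqref{apr} and Lemma \ref{Ldom} give $\|\rho_t/\pi_t\|_\pi\le C_0$ on $(0,T)$. By Lemma \ref{Lent}(ii),
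$$
(1-\kappa)\|\beta\|_{L^2(s,\tau)}\le\kappa C_0(1+\cI_T(\mu_0))+\|\ell\|_{L^2(0,T)}.
$$
Now let $s\downarrow0$ and $\tau\uparrow T$.

In case (c) we use Nash's estimate. For a bounded, spatially smooth, divergence-free drift it states that $\|\rho_t\|_\infty\le C_d(t-s)^{-d/2}$ for any law at time $s$, with $C_d$ independent of the drift (see \cite{CL}). Approximate $B$ on $[s,t]$ as in Section 2, but omit $\chi_n$, so that the divergence remains zero. The estimate passes to the limit, and $s\downarrow0$ gives $\|\rho_t\|_\infty\le C_dt^{-d/2}$.

By \eqref{Lor} with $m=1$, we get $|B_t|\le CMt^{-1/2}$. So Lemma \ref{Ldom} applies with $\Lambda=\Lambda(d,M)$ and $m=\frac32$. Together with \eqref{Lor} and \eqref{atom} it gives, for small $t$,
$$
|B_t|\le C(d,M)\|\pi_t\|_\infty^{1/d}\le C(d,M)\eps_0^{1/d}t^{-1/2}.
$$
We choose $\eps_0$ so small that $\sqrt2\,C(d,M)\eps_0^{1/d}\le\frac13$.
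\end{proof}

\begin{lemma}\label{Lloc}
There is a regular strong solution on some interval $[0,\tau]$. Any two regular solutions with initial law $\mu_0$ have the same marginals for small times.
\end{lemma}

\begin{proof}
We consider drifts on $(0,\tau]\times\R^d$ modulo null sets, extended by zero for $t>\tau$. Write $[B]$ and $\|B\|$ for the norms $[\cdot]_\tau$ and $\|\cdot\|_{L^2(0,\tau)}$ of $t\mapsto\|B_t\|_\infty$. The ball $\{[B]\le\frac13\}$ is complete, and each of its elements has an admissible representative. For such $B$, let $\rho^B$ be the marginal densities given by Theorem \ref{Tlin}. By Remark \ref{Rrestart}, $\rho^B_t\in\cD$ for almost all $t$, so we may define
$$
(\cT B)_t:=b_t(\cdot,\rho^B_t).
$$
Note that $\rho^0=\pi$. We show that for all small $\tau$, $\cT$ is a contraction of a suitable ball.

(a) By Lemma \ref{Lstab}(i) with $\bar B=0$ and \eqref{N}, $[N(\rho^B)]_\tau\le\frac{10}3\sqrt d$ whenever $[B]\le\frac13$. If $\|\ell\|_{L^2(0,\tau)}\le\frac1{10}$, then {\bf (H$_\kappa$)} and the same lemma give
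$$
[\cT B]\le\tfrac16+\tfrac1{10}<\tfrac13,\qquad[\cT B-\cT\bar B]\le\big(\tfrac7{20}+\tfrac4{10}\big)[B-\bar B].
$$

(b) Fix $\eta\in(0,\frac13]$ with $\kappa c_\eta<1$, and use the ball $\{\|B\|\le\eta\}$. Write $\cI=\cI_\tau(\mu_0)$ and $L=\|\ell\|_{L^2(0,\tau)}$. Lemma \ref{Lstab}(ii) gives
$$
\|\cT B\|\le\kappa\big(\cI+c_\eta(1+\cI)\eta\big)+L,\qquad\|\cT B-\cT\bar B\|\le c_\eta\big(\kappa(1+\cI)+L\big)\|B-\bar B\|.
$$
Both $\cI$ and $L$ tend to zero with $\tau$, which proves the claim.

(c) By \eqref{Lor}, \eqref{N}, \eqref{atom} and Young's inequality, for small $t$,
$$
\int|K_t(x,y)||w(y)|\dif y\le\kappa'\big(N_t(w)+t^{-1/2}\|w\|_1\big),\qquad\kappa':=C_dM\eps_0^{1/(d+2)}.
$$
On the ball $\{[B]\le\frac13\}$, Lemma \ref{Lstab}(i) then gives
$$
[\cT B]\le\kappa'\big(\tfrac{10}3\sqrt d+\sqrt2\big),\qquad[\cT B-\cT\bar B]\le\kappa'\big(7\sqrt d+4\sqrt2\big)[B-\bar B].
$$
It suffices to decrease $\eps_0$.

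In each case, the fixed point and Theorem \ref{Tlin} provide a strong solution, which is regular by Remark \ref{Rrestart}. Conversely, by Lemma \ref{Lapr} the drift of any regular solution lies in the relevant ball once $\tau$ is small. By Theorem \ref{Tlin} it is a fixed point of $\cT$. So it coincides with the fixed point just constructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: existence and uniqueness]
Suppose that a solution has a square integrable majorant on $(t_0/2,t_0)$. Then $\mu_{t_0}$ has no atoms, and $\cI_1(\mu_{t_0})<\infty$ by Remark \ref{Rrestart}. So the equation restarted at $t_0$ satisfies (b) if the original one satisfies (a) or (b), and it satisfies (c) if the original one does. Thus Lemma \ref{Lloc} applies from time $t_0$.

Take two regular solutions with the same initial law. Let $t_0$ be the supremum of the times up to which their marginals agree. Then $t_0>0$ by Lemma \ref{Lloc}. If $t_0$ lay in the common interval of definition, the marginals would agree at $t_0$ by weak continuity, and beyond $t_0$ by restarting. This is impossible, so the marginals always agree. The two processes therefore solve \eqref{Lin} with the same drift, which is admissible by Lemma \ref{Lapr}. Theorem \ref{Tlin} gives both forms of uniqueness.

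Let $[0,T^*)$ be the maximal interval of existence, let $B$ be the drift on it, and suppose $T^*<\infty$. By Lemma \ref{Lapr}, $B\1_{[0,T^*)}$ is admissible. Hence the solution extends to time $T^*$, with a majorant in $L^2(T^*/2,T^*)$. Restart at $T^*$ and concatenate the two drifts. Theorem \ref{Tlin} then gives a regular strong solution on a longer interval, which is a contradiction.
\end{proof}

\section{Application to nonlinear Fokker--Planck equations}

We recall the superposition principle \cite[Theorem 2.5]{Tr}. Let $(\mu_t)_{t\le T}$ be a weakly continuous curve of probability measures that solves $\p_t\mu=\Delta\mu-\dv(B\mu)$ in the sense of distributions, with $\int_0^T\!\int|B_t|\dif\mu_t\dif t<\infty$. Then $(\mu_t)$ is the curve of marginals of a weak solution of \eqref{Lin}. Applied to $B_t=b_t(\cdot,\mu_t)$, as in \cite[Section 5]{RZ}, this turns uniqueness in law for \eqref{SDE} into uniqueness for \eqref{FPE}.

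We begin with the density estimates.

\begin{proposition}\label{Pden}
Let $X$ be the solution given by Theorem \ref{T2}, with $b$ of the form \eqref{Ker}. Suppose that for some $m>1$, $q\in(2,\infty]$ and $\tilde k\in L^q_{loc}(\R_+)$,
\begin{equation}\label{Gc}
\sup_{x,z}\|K_t(x,\cdot)\|_{L^m(\Gamma_t(\cdot-z))}\le\tilde k_t\,t^{1/q-1/2},\qquad t>0.
\end{equation}
Then the conclusions of Theorem \ref{T1}(ii) hold. If $b$ is divergence free, those of Theorem \ref{T1}(iii) hold as well.
\end{proposition}

\begin{proof}
We use the standard heat kernel bounds for Kato class drifts; see \cite[Theorems 1.1 and 1.3]{CHXZ}. If $q>2$ and $\|B\|_{L^q(0,1;L^\infty)}\le\Lambda$, then \eqref{Lin} has a jointly continuous transition density $\Gamma^B(s,x;t,y)$ for $0\le s<t\le1$. It is $C^1$ in $x$, and with $c=c(d,q,\Lambda)$,
$$
c^{-1}\Gamma_{(t-s)/c}(x-y)\le\Gamma^B\le c\,\Gamma_{c(t-s)}(x-y),\qquad|\nabla_x\Gamma^B|\le\frac{c\,\Gamma_{c(t-s)}(x-y)}{\sqrt{t-s}}.
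$$
If $\dv B=0$, then $\Gamma^B(s,x;t,y)=\Gamma^{\check B}(1-t,y;1-s,x)$ with $\check B_r=-B_{1-r}$. In that case the regularity and the gradient bound also hold in $y$.

Now let $B_t=b_t(\cdot,\rho_t)$. Lemmas \ref{Lapr} and \ref{Ldom} and \eqref{Gc} give $|B_t|\le C\tilde k_tt^{1/q-1/2}$ on $(0,T]$. Hence the rescaled drifts $(r,x)\mapsto\sqrt t\,B_{tr}(\sqrt t\,x)$ are bounded in $L^q(\frac12,1;L^\infty)$, uniformly in $t\le T$. The bounds above therefore apply to $\Gamma^B(t/2,\cdot\,;t,\cdot)$, with a constant independent of $t\le T$. We have
$$
\rho_t(y)=\E\,\Gamma^B(t/2,X_{t/2};t,y).
$$
Insert \eqref{shift} and use
$$
\tfrac12|u|^2-|A|^2\le|u-A|^2\le2|u|^2+2|A|^2,\qquad|A|^2\le Ct.
$$
This removes the shift $A$ at the cost of changing the constants. Taking the expectation over $X_0+\sqrt2W_{t/2}$ gives the stated bounds. Continuity of $\rho$ follows from $\rho_t=\mu_sQ_{s,t}$ with fixed $s\in(0,t)$ and dominated convergence. Differentiability follows in the same way.
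\end{proof}

By \eqref{Lor}, kernels that are bounded in $L^{d,\infty}$ satisfy \eqref{Gc} with $m=\frac32$ and $q=\infty$. This completes the proof of Theorem \ref{T2}.

\medskip

For the rest of this section assume {\bf (H$^K$)}. If $q=\infty$, we replace it by a large finite exponent. We then decrease $p$ until
$$
\alpha:=\frac dp=1-\frac2q\in[0,1).
$$
We may also assume that $k_t<\infty$ for all $t$. For $r$ in any bounded interval, H\"older's inequality gives
\begin{equation}\label{heat}
\|P_r\phi\|_\infty+\sqrt r\,\|\nabla P_r\phi\|_\infty\le Cr^{-\alpha/2}\nor\phi\nor_p.
\end{equation}

\begin{lemma}\label{LH}
For every $\kappa>0$ there is $\ell\in L^2_{loc}(\R_+)$ such that
$$
\int|K_t(x,y)||w(y)|\dif y\le\kappa\|\nabla w\|_1+\ell_t\|w\|_1,\qquad w\in W^{1,1}.
$$
In particular, {\bf (H$_\kappa$)} holds for every $\kappa>0$.
\end{lemma}

\begin{proof}
Put $\phi=h_t(x-\cdot)$. For $r\le1$, write $\phi=P_r\phi-\dv\int_0^r\nabla P_s\phi\,\dif s$. By \eqref{heat},
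$$
\int\phi|w|\le Ck_t\big(r^{-\alpha/2}\|w\|_1+r^{(1-\alpha)/2}\|\nabla w\|_1\big).
$$
Choose $r$ with $r^{(1-\alpha)/2}=1\wedge\frac\kappa{Ck_t}$. Since $1/(1-\alpha)=q/2$, we may take $\ell=C_\kappa(k+k^{q/2})$, which is locally square integrable.
\end{proof}

\begin{lemma}\label{Lreg}
Every weak solution of \eqref{SDE} is regular.
\end{lemma}

\begin{proof}
Fix $T$ in the interval of definition. Let $B_t(x)=b_t(x,\mu_t)$ where \eqref{Ker} converges absolutely, and $B_t(x)=0$ elsewhere. By Minkowski's inequality, $\nor B_t\nor_p\le k_t$. We use the one-sided maximal operator
$$
\cM\gamma(t):=\sup_{0<r\le t}\frac1r\int_{t-r}^t|\gamma_s|\dif s,\qquad t\le T.
$$

(i) Let $\sigma$ be a stopping time for which $\gamma_t:=\E[|B_t(X_t)|;t<\sigma]$ is integrable on $(0,T)$. Let $0\le\phi\in C_c^\infty$ and $0<r\le t$. On the event $\{t-r<\sigma\}$, apply It\^o's formula to $P_{t-s}\phi(X_s)$ between $t-r$ and $t\wedge\sigma$. With \eqref{heat} and a dyadic decomposition of $[t-r,t]$, this gives
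\begin{align*}
\E[\phi(X_t);t<\sigma]&\le\|P_r\phi\|_\infty+\int_{t-r}^t\|\nabla P_{t-s}\phi\|_\infty\gamma_s\dif s\\
&\le C\nor\phi\nor_p\big(r^{-\alpha/2}+r^{(1-\alpha)/2}\cM\gamma(t)\big).
\end{align*}
For almost all $t$ we have $\cM\gamma(t)<\infty$, and the choice $r=t\wedge(\cM\gamma(t))^{-2}$ yields
\begin{equation}\label{Hed}
\E[\phi(X_t);t<\sigma]\le C\nor\phi\nor_p\big(t^{-\alpha/2}+(\cM\gamma(t))^\alpha\big).
\end{equation}
The same argument works for any finite exponent greater than $d$ in place of $p$. So the measure on the left is absolutely continuous, and \eqref{Hed} extends to all Borel $\phi\ge0$.

(ii) Take $\sigma=\sigma_n:=\inf\{t:\int_0^t|B_s(X_s)|\dif s\ge n\}$, so that $\|\gamma\|_1\le n$. Put $\phi=|B_t|$ in \eqref{Hed} and integrate in $t$. The conjugate exponent $q'$ satisfies $\alpha q'<1$. By H\"older's inequality and the weak type $(1,1)$ of $\cM$,
$$
\|\gamma\|_1\le C\|k\|_{L^q(0,T)}\big(1+\|\gamma\|_1^\alpha\big),
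$$
with $C$ independent of $n$. Since $\alpha<1$, the norms $\|\gamma\|_1$ are bounded in $n$. Letting $n\to\infty$ shows that we may take $\sigma=\infty$.

(iii) From now on $\gamma_t=\E|B_t(X_t)|$. With $\phi=h_t(x-\cdot)$, \eqref{Hed} shows that
$$
\beta_t:=Ck_t\big(t^{-\alpha/2}+(\cM\gamma(t))^\alpha\big)
$$
is a majorant of $B$. In particular $\gamma\le\beta$. Since $\frac1q+\alpha<1$ and $\cM\gamma$ is in weak $L^1$, we have $\gamma\in L^\theta(0,T)$ for some $\theta>1$.

Choose $\eta\le\frac14$ so that $\eta\cM$ has norm at most $\frac12$ on both $L^\theta(0,T)$ and $L^2(0,T)$. By Young's inequality,
$$
\gamma\le\beta\le\eta\cM\gamma+t^{-1/2}+u,\qquad u:=C_\eta k^{q/2}\in L^2(0,T).
$$
We iterate this inequality, using that $\cM$ is monotone and sublinear. The remainder $(\eta\cM)^n\gamma$ tends to zero in $L^\theta$, and $\cM(t^{-1/2})=2t^{-1/2}$. Therefore
$$
\gamma\le2t^{-1/2}+\sum_{j\ge0}(\eta\cM)^ju,
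$$
and the series converges in $L^2(0,T)$. It follows that $\beta\in L^2(s,T)$ for every $s>0$. Remark \ref{Rrestart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{LH}, Theorem \ref{T2}(a) applies and gives a strong solution. By Lemma \ref{Lreg}, its uniqueness statements cover all weak solutions.

The marginals solve \eqref{FPE} by It\^o's formula. They satisfy \eqref{Int} by Lemma \ref{LH}, Lemma \ref{Lapr} and \eqref{beta}. The superposition principle then gives (i).

If $q>2$, then $p<\infty$ after our normalization, and
$$
\|K_t(x,\cdot)\|_{L^p(\Gamma_t(\cdot-z))}\le Ck_t(1+t^{-\alpha/2}),\qquad-\frac\alpha2=\frac1q-\frac12.
$$
So \eqref{Gc} holds with $m=p$, and Proposition \ref{Pden} gives (ii) and (iii). The converse is Proposition \ref{Psharp}(i) below.
\end{proof}

\section{Sharpness}

The non-uniqueness examples below rest on the coexistence of self-similar solutions, a mechanism familiar from \cite{JS}. The non-existence example uses the classical moment argument for aggregation equations.

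\begin{proposition}\label{Psharp}
\begin{enumerate}[{\rm (i)}]
\item There is a kernel with
$$
|K_t(x,y)|\le h_t(x-y),\qquad h_t(z):=Ct^{-1/2}\1_{\{|z|\le2\sqrt t\}},
$$
for which \eqref{FPE} has two solutions starting from $\delta_0$ and satisfying \eqref{Int}. They are the marginals of two weak solutions of \eqref{SDE}. Moreover, $\nor h_\cdot\nor_p\in L^q_{loc}(\R_+)$ for all $p,q\in[1,\infty]$ that violate \eqref{pq}.
\item Let $d\ge2$ and $\kappa>1$. There is a drift satisfying {\bf (H$_\kappa$)} for which no initial law with a finite first moment has a regular solution on $\R_+$.
\item Let $d\ge3$ and $\kappa\ge4/\sqrt d$. There is a drift satisfying {\bf (H$_\kappa$)} with three regular strong solutions starting from $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a nonzero smooth function $\psi\ge0$ with compact support in $\{|z|<1,\ z_1>0\}$. Let $\Theta$ be the probability density proportional to $\e^{-|z|^2/4+\psi(z)}$. Then $\lambda:=\int_{|z|\le1}\sgn(z_1)\Theta(z)\dif z>0$. Define
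$$
K_t(x,y):=\lambda^{-1}t^{-1/2}(\nabla\psi)(x/\sqrt t)\,\sgn(y_1)\1_{\{|y|\le\sqrt t\}}.
$$
This kernel is dominated by $h$. By symmetry $b_t(\cdot,\Gamma_t)=0$, so $\Gamma_t$ solves \eqref{FPE}.

For $\rho_t=t^{-d/2}\Theta(\cdot/\sqrt t)$ the drift equals $t^{-1/2}(\nabla\psi)(\cdot/\sqrt t)$. Since $\nabla\Theta-\Theta\nabla\psi=-\frac z2\Theta$, this is a second solution. Both solutions satisfy \eqref{Int}, and the superposition principle gives the weak solutions.

Finally, $\|h_t\|_p=Ct^{(d/p-1)/2}$. This belongs to $L^q_{loc}(\R_+)$ if $\frac dp+\frac2q>1$, and also if $(p,q)=(d,\infty)$.

(ii) Let
$$
K(x,y):=-\kappa\,\frac x{|x|}\,\frac{d-1}{|y|},
$$
with $K=0$ when $x=0$ or $y=0$. By \eqref{Hardy}, {\bf (H$_\kappa$)} holds with $\ell=0$.

Suppose that a regular solution exists on $\R_+$, and put $A_t=(d-1)\E|X_t|^{-1}$. The drift has modulus $\kappa A_t$ almost surely, so $A\in L^1_{loc}(\R_+)$. Apply It\^o's formula to $(|x|^2+\eps)^{1/2}$, whose Laplacian is at most $d/|x|$, and let $\eps\downarrow0$. We get
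$$
\E|X_t|=\E|X_0|-(\kappa-1)\int_0^tA_s\dif s.
$$
In particular $0<\E|X_s|\le\E|X_0|$ for $s>0$. Jensen's inequality gives $A_s\ge(d-1)/\E|X_0|$. So the right side is eventually negative, which is impossible.

(iii) Write $y=(y_1,y')\in\R\times\R^{d-1}$ and let
$$
K(x,y):=\kappa\,\frac{d-2}{|y'|}\,\sgn(y_1)\,e_1.
$$
Hardy's inequality in the variable $y'$ gives {\bf (H$_\kappa$)} with $\ell=0$. Let $Z$ be a standard Gaussian vector. The process $X_t=\sqrt2W_t+a\sqrt{2t}\,e_1$ solves \eqref{SDE} if and only if
$$
a=\kappa(d-2)\,\E|Z'|^{-1}\;\E\sgn(Z_1+a).
$$
The right side is a bounded, odd, continuous function of $a$. Since $\E|Z'|^{-1}\ge(d-1)^{-1/2}$, its slope at zero is at least
$$
\frac{4(d-2)}{\sqrt{d(d-1)}}\sqrt{\frac2\pi}\ge\frac4{\sqrt{3\pi}}>1.
$$
Hence there are at least three roots $a$, and each gives a regular strong solution.
\end{proof}

\end{document}
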